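\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Mgt}{M_g^{\rm trop}}

\begin{document}

\title[Optimal linkage of edge-connected graphs]
{Optimal linkage of edge-connected graphs and tropical moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that linkage of graphs conserves $k$-edge-connectivity for every $k$,
and we determine how many steps it takes. Two $k$-edge-connected $p$-regular
graphs with $n$ vertices are joined, through such graphs, by $O(n\log n)$ strong
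links. Two $k$-edge-connected graphs of genus $g$ with the same valencies, the
least being $\delta\geq3$, are joined by $O(g\log g/\log\delta)$ flips. The
constants are absolute, and both bounds are sharp for regular graphs, uniformly
in $p$ and $k$. We apply this to loci in the moduli space of tropical curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Two graphs are strongly linked if one is obtained from the other by contracting
an edge which is not a loop, and then expanding the resulting vertex into an edge
again. Caporaso's linkage theorem \cite[Thm.~2.4.3]{C} says that any two connected
$p$-regular graphs of the same genus are joined by a chain of strong links, and
that the chain can be chosen to conserve 3-edge-connectivity. It implies that
several tropical moduli spaces are connected through codimension one.

Two questions remain: whether 3 can be replaced by any $k$, and how long the chain
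must be. The first part of this paper answers both, and the second part gives the
consequences for tropical curves.

Our main result is Theorem~\ref{main}. It concerns strong links, and also
\emph{flips}, the special strong links in which the two endpoints of an edge trade
just one half-edge each. Let $\G_1$ and $\G_2$ be $k$-edge-connected graphs of genus
$g$, with $n$ vertices and the same valencies, the least of which is $\delta\geq 3$.
We prove the following, with absolute constants.
\begin{itemize}
\item $\G_1$ and $\G_2$ are joined through $k$-edge-connected graphs by
$O(g\log g/\log\delta)$ flips.
\item If they are $p$-regular, they are joined through $k$-edge-connected
$p$-regular graphs by $O(n\log n)$ strong links, however large $p$ is.
\item For every $p\geq 3$, every $k\leq p$, and every $n$ beyond an absolute
constant with $pn$ even, both bounds are attained by $p$-regular graphs, up to a
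constant factor. This remains true if the intermediate graphs are not required to
be $k$-edge-connected.
\end{itemize}
Thus conserving edge-connectivity, even the largest possible one, does not change
the order of the number of steps needed in the worst case.

Let us recall what was known. Linkage of connected 3-regular graphs is due to
Hatcher and Thurston \cite{HT}; see also Tsukui \cite{Ts}. Mahlmann and
Schindelhauer \cite{MS} joined connected simple regular graphs by flips, and
Fernandes, de Pina, Ram\'irez Alfons\'in and Robins \cite{FPRR} joined connected
graphs with arbitrary given valencies. The order $g\log g$ for $p=3$ and $k=1$ is
in the appendix of Rafi and Tao \cite{RT}, who also credit Cavendish. For switches
of two arbitrary edges, which are not local moves, conservation of connectedness
goes back to Taylor \cite{Ta}. We know of no earlier linkage theorem for $k\geq4$,
and of no earlier bound of optimal order for 3-edge-connected graphs, even when
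$p=3$.

The proof does not use hamiltonian graphs. In Subsection~\ref{swsec} we join two
graphs by switches, keeping consecutive switches close to each other. In
Subsection~\ref{liftsec} we split off one or two vertices, and let them travel over
the rest of the graph to perform these switches by flips. In
Subsection~\ref{coresec} we build routing networks inside the graph, which allow
one strong link to do the work of many flips. The borrowed tools are Lov\'asz's
splitting theorem and the three-set argument in its proof \cite{L}, the networks of
Bene\v s \cite{Be} and Stone \cite{St}, and, for the lower bound, the encoding idea
of Sleator, Tarjan and Thurston \cite{STT}. Removing a vertex by splitting off is a
standard inductive device; see \cite{DFMP} for a recent use with regular graphs.

In Section~\ref{tropsec} we deduce that the closure in $\Mgt$ of the locus of
$k$-edge-connected $p$-regular curves is connected through codimension one, and we
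find the order of the diameter of the adjacency graph of its maximal strata.

\section{The linkage theorem}

\subsection{Terminology}
Graphs are finite and may have loops and multiple edges. Every edge consists of two
half-edges. We write $n$, $m$ and $g=m-n+1$ for the number of vertices, the number
of edges and the genus of a connected graph. Vertices are labelled and edges are
not. The graphs that we compare have the same vertex set $V$ and the same valencies
$\val(v)\geq3$, and $\delta$ is the least valency. Two such graphs \emph{differ in
$i$ edges} if one has exactly $i$ edges that the other lacks, counted with
multiplicity. All implied constants are absolute.

A \emph{cut} is a non-empty proper subset $X\subset V$. Its \emph{size}
$\partial(X)$ is the number of edges with exactly one endpoint in $X$. A graph is
\emph{$k$-edge-connected} if every cut has size at least $k$. We always assume
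$n\geq 2$, so that this forces $k\leq\delta$.

\begin{defi}\label{moves}
Let $e=uv$ be an edge with $u\neq v$. A \emph{strong link along $e$} redistributes
between $u$ and $v$ the half-edges at $u$ and $v$ not belonging to $e$, keeping the
valencies. It is a \emph{flip} if it exchanges one half-edge at $u$ with one at $v$.

A \emph{switch} replaces two edges $ab,cd$ by $ac,bd$. If $b\neq c$ and a third
edge joins $b$ to $c$, the switch is a flip along that edge.

A strong link, flip or switch between two $k$-edge-connected graphs is called a
\emph{$k$-link}, \emph{$k$-flip} or \emph{$k$-switch}.
\end{defi}

For $p$-regular graphs up to isomorphism, these are exactly the strong links of
\cite{C}. All these moves are reversible. Consecutive flips along one edge compose
to a single strong link.

\begin{remark}\label{raise}
A strong link along $uv$ does not change the size of a cut which does not separate
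$u$ from $v$. So, if the old graph is $k$-edge-connected and the new one has $k$
edge-disjoint paths from $u$ to $v$, the move is a $k$-link.

Suppose moreover that $k'>k$, that $u$ and $v$ were separated by a cut of size less
than $k'$, and that the new graph has $k'$ edge-disjoint paths from $u$ to $v$. Then
the equivalence relation ``not separated by a cut of size less than $k'$'' becomes
strictly coarser. Hence there can be at most $n-1$ such moves in succession.
\end{remark}

We use three standard relations, which are checked edge by edge. Let
$\partial^*(X,Y,\ldots)$ be the number of edges joining the intersection of the
given sets to the complement of their union. Then
\begin{align}
\partial(X)+\partial(Y)&\geq\partial(X\cap Y)+\partial(X\cup Y),\label{sub}\\
\partial(X)+\partial(Y)&=\partial(X\sm Y)+\partial(Y\sm X)+2\partial^*(X,Y),
\label{posi}\\
\sum_{i=1}^3\partial(X_i)&\geq\partial(X_1\cap X_2\cap X_3)
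+\sum_{i=1}^3\partial(X_i')+2\partial^*(X_1,X_2,X_3),\label{three}
\end{align}
where $X_i'$ is the part of $X_i$ lying in neither of the other two sets.

\begin{fact}[{Lov\'asz \cite[Problem 6.53]{L}}]\label{lov}
Let $k\geq2$. Consider a graph on $V\cup\{z\}$ in which $z$ has even valency and no
loops, and $\partial(X)\geq k$ for every non-empty proper $X\subset V$. Then the
edges at $z$ can be paired so that replacing every pair $xz,zy$ by an edge $xy$
gives a $k$-edge-connected graph on $V$.
\end{fact}

We refer to this operation as \emph{splitting off} $z$.

\subsection{First reductions}

\begin{lemma}\label{to3}
If $k\leq2$, every $k$-edge-connected graph is joined by fewer than $2n$ $k$-flips
to a 3-edge-connected graph.
\end{lemma}
\begin{proof}
We apply Remark~\ref{raise}, first with $k'=2$ and then with $k'=3$.

Suppose there is a cut of size 1. Take a minimal one, $X$, and let $e=uv$ leave it,
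with $u\in X$. The subgraph induced on $X$ has no bridge, so it contains a cycle
through $u$, possibly a loop. Exchange one half-edge of this cycle at $u$ with any
half-edge at $v$ not in $e$. The cycle becomes a second path from $u$ to $v$.

Now suppose the least size of a cut is 2, and let $e=uv$ and $e'$ leave such a cut.
Every bridge of the graph minus $e$ separates $u$ from $v$, so at most one of them
is incident with $u$, and at most one with $v$. As the valencies are at least 3,
the graph minus $e$ has a cycle through $u$ and a cycle through $v$. They are
disjoint, since they lie on opposite sides of the bridge $e'$. Exchange a half-edge
of the first at $u$ with a half-edge of the second at $v$. Both cycles become paths
from $u$ to $v$, and $e$ is a third path.
\end{proof}

\begin{lemma}\label{top}
Every $k$-edge-connected $p$-regular graph is joined by $O(n)$ $k$-links to a
$p$-edge-connected graph.
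\end{lemma}
\begin{proof}
We may assume $k\geq3$. Let $e=uv$ be an edge with $u\neq v$, and consider the
other $2p-2$ half-edges at $u$ and $v$. Those belonging to edges inside $\{u,v\}$
come in pairs. The others lead to the components of the graph minus $\{u,v\}$, at
least $k$ to each. Let $o$ be the number of components receiving an odd number of
them. Then $o$ is even and $ok\leq 2p-2$.

In a connected graph, any even number of vertices, not necessarily distinct, can be
paired by edge-disjoint paths: take a pairing by paths of least total length. Hence
all but $o$ of our half-edges can be paired by edge-disjoint paths. Put one member
of each pair at $u$ and the other at $v$, and share the remaining $o$ equally.
Counting $e$, there are now $p-o/2$ edge-disjoint paths from $u$ to $v$.

By Remark~\ref{raise}, fewer than $n$ $k$-links raise the edge-connectivity to at
least $p-\lfloor (p-1)/k\rfloor$. One round makes it greater than $p/2$, and a second
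makes it at least $p-1$. For $k=p-1$ we have $o=0$. Indeed, $o=2$ would give a cut
of odd size $p-1$ in a graph whose valencies are all even. So a third round
reaches $p$.
\end{proof}

\begin{lemma}\label{loops}
Let $\G$ be $k$-edge-connected.
\begin{enumerate}
\item If there is a loop at $u$, and some edge is not incident with $u$, then some
$k$-flip removes a loop at $u$, creates no loop, and keeps the other edges at $u$.
\item If $n\leq3$, then $\G$ is joined by $O(m)$ $k$-flips to every other
$k$-edge-connected graph with the same valencies.
\end{enumerate}
\end{lemma}
\begin{proof}
By connectedness there is an edge $xy$, not incident with $u$, such that $x$ is
adjacent to $u$. Replacing $uu,xy$ by $ux,uy$ is a flip which lowers the size of no
cut. This proves (1).

Repeat it as long as possible. If one valency exceeds the sum of the others, we end
with a graph in which all edges are incident with that vertex. Otherwise we end
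with a graph without loops. For $n\leq3$, the final graph is in both cases
determined by the valencies.
\end{proof}

\begin{lemma}\label{pull}
Let $\G$ be $k$-edge-connected, $k\geq2$. Any two vertices $s\ne t$ can be made
adjacent by fewer than $n$ $k$-flips.
\end{lemma}
\begin{proof}
Let $s,v,w,\ldots$ be a shortest path to $t$, and let $h$ be the half-edge of $vw$
at $v$. It suffices to move $h$ to $s$ by a $k$-flip along $e=sv$. Choose $k$
edge-disjoint paths from $s$ to $v$, one of which is $e$. If one of them ends with
$h$, exchange $h$ with the first half-edge of that path, and apply
Remark~\ref{raise}.

Otherwise, since $vw$ is not a bridge, there is a path $R$ avoiding this edge which
starts at $w$ and meets the chosen paths only in its last vertex $y$. If $y=s$, then
$R$ and $wv$ form one more path ending with $h$, and we argue as before. If
$y\neq s$, then $y$ lies on a chosen path $P\neq e$. Exchange $h$ with the first
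half-edge of $P$. In the new graph we can replace $P$ by the edge $sw$, followed by
$R$ and by the part of $P$ from $y$ to $v$.
\end{proof}

\subsection{Switches}\label{swsec}
In this subsection $3\leq k\leq\delta$. A \emph{partial graph} is a graph $H$ on $V$
in which every vertex $v$ has valency at most $\val(v)$. The missing half-edges are
called \emph{free}. Let $e_H(X)$ be the number of edges of $H$ inside $X$, and set
\[
\varphi_H(X)=\sum_{v\in X}\val(v)-2e_H(X).
\]
This is the size of $X$ once all free half-edges are joined to a new vertex $z$. We
say that $H$ is \emph{feasible} if $\varphi_H(X)\geq k$ for every cut $X$. By
Fact~\ref{lov}, $H$ is feasible if and only if it is contained in a
$k$-edge-connected graph with the given valencies (this use of splitting off is due
to Frank \cite{F}). A partial graph which is a forest is feasible, since
$\varphi_H(X)\geq\delta|X|-2(|X|-1)\geq\delta$.

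\begin{lemma}\label{hex}
Let $K$ be a partial graph with six free half-edges. Any two $k$-edge-connected
graphs containing $K$ are joined by at most three $k$-switches which keep $K$.
\end{lemma}
\begin{proof}
Call a perfect matching of the six half-edges \emph{good} if adding it to $K$ gives
a $k$-edge-connected graph. Two different matchings with a common pair differ by one
switch. So we may number the half-edges by $F=\{1,\ldots,6\}$, cyclically, in such a
way that the given good matchings are
\[
M=\{12,34,56\},\qquad M'=\{23,45,61\}.
\]
For a non-empty proper $A\subset F$, let $\psi(A)+k-1$ be the least size in $K$ of a
cut containing exactly the half-edges $A$ of $F$, or $\infty$ if there is no such
cut. Then $\psi(A)=\psi(F\sm A)$. A matching $N$ is good if and only if
$\psi(A)+c_N(A)\geq1$ for all $A$, where $c_N(A)$ counts the pairs of $N$ split by
$A$. As $M$ and $M'$ are good, we have
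\begin{itemize}
\item $\psi\geq0$ on single elements, and on all triples except possibly $135$
and $246$;
\item $\psi\geq-1$ on all pairs, and $\psi\geq1$ on the pairs of $M$ and $M'$.
\end{itemize}
By \eqref{sub}, \eqref{posi} and \eqref{three}, whenever the arguments are
non-empty and proper,
\begin{align}
\psi(A)+\psi(B)&\geq\psi(A\cap B)+\psi(A\cup B),\label{S}\\
\psi(A)+\psi(B)&\geq\psi(A\sm B)+\psi(B\sm A),\label{P}\\
\psi(ia)+\psi(ib)+\psi(ic)&\geq k-1\qquad(i,a,b,c\text{ distinct}).\label{T}
\end{align}
Call a pair \emph{bad} if $\psi\leq0$ on it. A matching without bad pairs is good,
provided that $c_N(135)=3$ or $\psi(135)\geq0$.

If $14$ is not bad, then $\{14,23,56\}$ is good and is one switch away from both $M$
and $M'$. So by symmetry we may assume that $14$, $25$ and $36$ are bad. Applying
\eqref{P} to $135,14$ and to $135,25$ gives $\psi(135)\geq\psi(35)$ and
$\psi(135)\geq\psi(13)$. Applying it to $13,35$ gives $\psi(13)+\psi(35)\geq0$. Hence
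$\psi(135)\geq0$, and every matching without bad pairs is good.

By \eqref{T}, no element lies in three bad pairs. So at most one of $13,35,51$ is
bad, and at most one of $24,46,62$. If none of $13,24,35$ is bad, we use
\[
M,\quad\{13,24,56\},\quad\{35,24,61\},\quad M'.
\]
By rotation, we are done whenever three consecutive terms of the cyclic sequence
$13,24,35,46,51,62$ are not bad. Otherwise two opposite terms are bad, say $13$ and
$46$. Then \eqref{S}, applied to $13,36$ and to $14,46$, gives $\psi(136)\leq0$ and
$\psi(146)\leq0$. Applying \eqref{S} to these two triples, we get
$\psi(16)+\psi(25)\leq0$. But $\psi(25)\geq-1$, and \eqref{T} for $13,14,16$ gives
$\psi(16)\geq k-1\geq2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{exch}
Let $\G$ be $k$-edge-connected, let $H\subset\G$, and suppose that $H+ab$ is a
feasible partial graph. Then at most three $k$-switches, all keeping $H$, lead from
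$\G$ to a graph which contains $H+ab$ and differs from $\G$ in at most three edges.
\end{lemma}
\begin{proof}
Choose two distinct free half-edges of $H$, one at $a$ and one at $b$. We may assume
that in $\G$ they belong to different edges $aa'$ and $bb'$. Let $\mathcal X$ be the
set of cuts of size at most $k+1$ which contain $a,b$ and contain neither $a'$ nor
$b'$. If $\mathcal X$ is empty, replacing $aa',bb'$ by $ab,a'b'$ is a $k$-switch.

Otherwise $\mathcal X$ is totally ordered by inclusion, because for two
incomparable members \eqref{posi} would give $2k+2\geq2k+4$. Let $X$ be its smallest
member. We have $\varphi_H(X)\geq k+2>\varphi_\G(X)$, so some edge $cc'$ of $\G$, not
in $H$, lies inside $X$. Let $K$ be $\G$ minus $aa'$, $bb'$ and $cc'$.

We claim that $K+ab$ is feasible. For a cut $Y$ we have
$\varphi_{K+ab}(Y)\geq\partial_\G(Y)$, unless $Y$ contains $a,b$ and none of the three
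deleted edges. In that case $a',b'\notin Y$ and $X\not\subset Y$, so
$Y\notin\mathcal X$ and $\varphi_{K+ab}(Y)=\partial_\G(Y)-2\geq k$. This proves the
claim. So $K+ab$ lies in a $k$-edge-connected graph, and Lemma~\ref{hex} applies.
\end{proof}

The \emph{distance} between two edges of a graph is their distance in its line
graph. It is at most $n$. For two consecutive switches, consider the graph between
them, and take the largest distance from an edge created by the first switch to an
edge removed by the second. The \emph{cost} of a sequence of switches is the sum of
these numbers, plus the number of switches. Concatenating two sequences adds at
most $n$ to the sum of their costs.

\begin{prop}\label{cheap}
Any two $k$-edge-connected graphs with the same valencies are joined by a sequence
of $k$-switches of cost
\[
O\bigl(n\log n+m(1+\log n/\log\delta)\bigr).
\]
\end{prop}
\begin{proof}
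\emph{Step 1: a spanning tree of diameter $O(\log n)$.}
We grow a tree $T$ in the graph, and never remove its edges. Start with any subtree
on $\min(n,13)$ vertices. In each phase, let $S$ be the vertex set of $T$ at the
beginning of the phase. We attach $\lfloor|S|/2\rfloor$ new leaves to vertices of $S$,
one at a time, stopping if $T$ becomes spanning. There are $O(\log n)$ phases, so the
diameter of $T$ is always $O(\log n)$.

If some edge joins $S$ to a vertex outside $T$, we add it to $T$. Otherwise all edges
at $S$ lie inside $V(T)$. Choose an edge $ux$ with $u\notin V(T)$ and $x\in V(T)$. Let
$H$ be obtained from the graph by deleting $ux$ and all edges inside $V(T)$ which are
not in $T$. The number of free half-edges of $H$ at $S$ is at least
\[
\delta|S|-2|S|-|S|/2\geq\delta|S|/6>2k .
\]
Call a cut $X$ \emph{dangerous} if $u\in X$ and $\varphi_H(X)\leq k+1$. Such a cut
contains the free half-edge at $u$, and at most $k$ others. Suppose that dangerous
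cuts cover all the free half-edges at $S$. A minimal covering family has at least
three members, each with a vertex in no other member. Apply \eqref{three} to three
of them, after joining the free half-edges to $z$. The edge $uz$ contributes to
$\partial^*$, so $3(k+1)\geq4k+2$, which is false.

Hence some $c\in S$ has a free half-edge and lies in no dangerous cut. Then $H+cu$ is
feasible. We create $cu$ by Lemma~\ref{exch} and add it to $T$. All free half-edges
but one are at $V(T)$, so every edge removed or created has an endpoint in $T$. Thus
Step~1 uses $O(n)$ switches and costs $O(n\log n)$.

\emph{Step 2: a prescribed spanning tree.}
Let $w_1,\ldots,w_n$ be an ordering of $V$, and let $b\geq2$. The \emph{$b$-heap} on
this ordering is the tree joining $w_2$ to $w_1$, and $w_i$ to
$w_{2+\lfloor(i-3)/b\rfloor}$ for $i\geq3$. Its valencies are at most $b+1$, the vertex
$w_1$ is a leaf, and its diameter is $O(1+\log n/\log b)$. Fix an ordering
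$v_1,\ldots,v_n$ once and for all, and let $T^*$ be its $(\delta-1)$-heap.

We change $T$ into $T^*$ in three rounds. First fix a leaf $w_1$ of $T$. Detach
leaves other than $w_1$ from the old tree one at a time, and attach them, in that
order, to a 2-heap growing from $w_1$. Next, by at most $n$ transpositions, turn the
ordering of this 2-heap into $v_1,v_n,v_{n-1},\ldots,v_2$. Finally, detach the leaves
$v_2,v_3,\ldots$ in turn, and attach them at their places in $T^*$.

This gives $O(n)$ spanning trees of diameter $O(\log n)$, all of them partial graphs.
Two consecutive trees $T',T''$ differ in at most six edges. By Lemma~\ref{exch}, at
most 18 $k$-switches keeping $T'\cap T''$ lead from a graph containing $T'$ to one
containing $T''$. The intermediate graphs are connected, and contain a spanning
forest with at most seven components, each of diameter $O(\log n)$. So they have
diameter $O(\log n)$, and Step~2 costs $O(n\log n)$.

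\emph{Step 3.}
We may now assume that both graphs contain $T^*$. Starting from $H=T^*$, insert the
other edges of the second graph into the first, one at a time, by
Lemma~\ref{exch}. This takes at most $3m$ switches. Every graph on the way contains
$T^*$, so it has diameter $O(1+\log n/\log\delta)$.
\end{proof}

\subsection{Lifts}\label{liftsec}
In this subsection $3\leq k\leq\delta$ and $n\geq4$. Fix two vertices with the two
smallest valencies. If one of them has even valency, call it $s$, and set $U=\{s\}$
and $q=\val(s)/2$. Otherwise call them $s$ and $t$, and set $U=\{s,t\}$ and
$q=(\val(s)+\val(t))/2-1$. In both cases
\[
q\geq2,\qquad 2q\geq k,\qquad qn=O(m),
\]
and every graph on $V\sm U$ with the given valencies has more than $q$ edges. By the
\emph{regular case} we mean that all valencies are equal to $p$ and that $k=p$. In
this case $p/2\leq q<p$, and $k$-edge-connected graphs have no loops.

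\begin{defi}
Let $\D$ be a graph on $V\sm U$. A \emph{lift} of $\D$ is a graph on $V$ obtained as
follows. Choose a set $Q$ of edges of $\D$, called \emph{occupied}. Replace every
$xy\in Q$ by two edges joining $x$ and $y$ to $U$. If $U=\{s,t\}$, add $\mu+1\geq1$
edges $st$.

An occupied edge has \emph{colour} $s$ (or $t$) if both of its new edges go to $s$
(or $t$); otherwise it is \emph{mixed}. Let $j$ be the number of mixed edges, and put
$\mu=0$ if $U=\{s\}$. Counting half-edges at $U$ and at $s$ gives $|Q|=q-\mu$ and
$j\equiv\mu\pmod2$. The lift is \emph{standard} if $\mu=j=0$.
\end{defi}

\begin{remark}\label{good}
If $\D$ is $k$-edge-connected, $j\leq\mu$ and $2|Q|\geq k$, then the lift is
$k$-edge-connected. Indeed, the edges of $\D$ correspond to edge-disjoint trails in
the lift, which takes care of the cuts separating two vertices of $V\sm U$. Up to
complements, the other cuts are $U$ and its single vertices. They have sizes $2|Q|$
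and $\val(s)$ or $\val(t)$. In particular, standard lifts of $k$-edge-connected
graphs are $k$-edge-connected.
\end{remark}

Let $xy$ be occupied, say of colour $s$, and let $xz$ be unoccupied. The flip along
$sx$ replacing $ys,xz$ by $yx,sz$ gives another lift of $\D$, in which $xz$ is occupied
instead of $xy$. We call it a \emph{slide} at $x$.

In a standard lift, if $f\in Q$ and $f'\notin Q$ are at distance $\rho$ in $\D$, then
$\rho$ slides change $Q$ into $(Q\sm\{f\})\cup\{f'\}$. To see this, take a shortest path
from $f$ to $f'$ in the line graph. Move its last occupied edge to $f'$, the previous
occupied edge to the place just vacated, and so on.

\begin{lemma}\label{reach}
Every $k$-edge-connected graph $\G$ is joined by $O(m)$ $k$-flips to a standard lift
of a $k$-edge-connected graph. In the regular case $O(n)$ $k$-links suffice.
\end{lemma}
\begin{proof}
If $U=\{s,t\}$, make $s$ and $t$ adjacent by Lemma~\ref{pull}. Then remove the loops
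at $U$ by Lemma~\ref{loops}; this is possible because the valency of a vertex of $U$
is at most the sum of the other valencies. If $U=\{s\}$, Fact~\ref{lov} now shows that
$\G$ is a standard lift of a $k$-edge-connected graph.

Let $U=\{s,t\}$, with $\mu+1$ edges $st$. Add one more such edge temporarily, so that
$s$ and $t$ have even valency. Split off $s$, delete the loops at $t$, and split off
$t$. We get a $k$-edge-connected graph $\D$, whose new edges correspond to
edge-disjoint trails through $U$. This presents $\G$ as a lift of $\D$, with
$2|Q|=\partial(U)\geq k$. The trail of a mixed edge uses an edge $st$, so $j\leq\mu+2$.

A flip along an edge $st$ turns any two mixed edges into one edge of each colour.
Do this until $j\leq1$, always along the same edge. After the first such flip we have
$j\leq\mu$, so these are $k$-flips by Remark~\ref{good}. Now $j$ is the remainder of
$\mu$ modulo 2.

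It remains to reduce $\mu$ to zero. Let $\mu>0$, let $x\notin U$ be adjacent to $s$, and
let $xz$ be unoccupied. The flip along $sx$ replacing $ts,xz$ by $tx,sz$ lowers $\mu$ by
one. We can regard the result as a lift of $\D$ in the following ways.
\begin{enumerate}
\item[(a)] The edge $xz$ has become mixed, so $j$ increases by one.
\item[(b)] If an edge $sx$ belonged to a mixed edge $f$, then $f$ has acquired colour
$t$ and $xz$ has acquired colour $s$, so $j$ decreases by one.
\end{enumerate}
The same holds with $s$ and $t$ exchanged. If $j=0$, then $\mu\geq2$. We apply (a) at a
vertex incident with both an occupied and an unoccupied edge. If $j=1$, take an
unoccupied edge nearest to the mixed edge, and slide the edges between them so as
to vacate an edge adjacent to the mixed one. Then apply (b). Each round keeps
$j\leq\mu$, so Remark~\ref{good} applies, and it takes at most $n+1$ flips. There are at
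most $q$ rounds, which proves the first statement.

In the regular case there were no loops to remove, and the flips along $st$ form one
$k$-link. We shorten the last stage as follows. Choose $x\notin U$ adjacent to $s$. At
least $p-|Q|=\mu+1$ edges at $x$ are unoccupied. Perform $\lfloor\mu/2\rfloor$ flips of
type (a) at $x$, along one edge $sx$. Then perform as many flips of type (b) at $x$,
with $s$ and $t$ exchanged, along one edge $tx$. The inequality $j\leq\mu$ holds
throughout. After these two $k$-links we have $\mu=j\leq1$, so at most one round
remains.
\end{proof}

\begin{lemma}\label{same}
Any two standard lifts of a $k$-edge-connected graph $\D$ are joined by $O(m)$
$k$-flips. In the regular case $O(n)$ $k$-links suffice.
\end{lemma}
\begin{proof}
At most $qn$ slides make the occupied sets equal. The two lifts have equally many
edges of each colour. So it suffices to exchange the colours of two occupied edges
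by two $k$-flips along $st$. Let $ab$ have colour $s$ and $cd$ have colour $t$.

The graph $\D$ cannot have both a cut of size $k$ separating $a,c$ from $b,d$ and one
separating $a,d$ from $b,c$, for \eqref{posi} would give $2k\geq2k+2$. After renaming,
assume that there is none of the first kind. Replace $bs,ct$ by $bt,cs$, and then
$as,dt$ by $at,ds$. This exchanges the colours.

The intermediate graph is a standard lift of the graph $\D'$ obtained by replacing
$ab,cd$ by $ac,bd$. By our assumption, all cuts of $\D'$ have size at least $k-1$. A
cut of the lift separating $s$ from $t$ is either a single vertex, up to complement,
or it induces a cut of $\D'$ and is also crossed by $st$. So it has size at least $k$.
The sizes of the other cuts have not changed. This proves the first statement.

In the regular case all the recolouring is a single $k$-link. So it suffices to fix
a vertex $v$ of $\D$, and to bring $Q$ to a prescribed set of $q$ edges at $v$ by $O(n)$
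$k$-links. Since $\D$ has no loops, consecutive slides of one colour at a vertex $x$ can
all be made along the same edge from $x$ to $U$. Hence moving any number of occupied
edges at $x$ to unoccupied edges at $x$ takes at most two $k$-links.

Subdivide each occupied edge by a midpoint. As $q<p$, Menger's theorem gives
edge-disjoint paths from the $q$ midpoints to $v$. Choose them of least total length
and orient them towards $v$. Their union has no oriented cycle, and no path passes
through the midpoint of another. Treat the vertices $x\neq v$ of $\D$ in an order
compatible with the orientation. When we reach $x$, the edges by which the paths enter
$x$ are occupied, and those by which they leave are not. Slide the former to the
latter. At the end all occupied edges are at $v$, and slides at $v$ finish the proof.
\end{proof}

\begin{lemma}\label{simul}
If $\D$ and $\D'$ are joined by a sequence of $k$-switches of cost $C$, then every
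standard lift of $\D$ is joined by $O(n+C)$ $k$-flips to a standard lift of $\D'$.
\end{lemma}
\begin{proof}
Suppose that the edges $ab,cd$ to be removed by a switch are occupied. If they have the
same colour, the lift is already a standard lift of the new graph, with $ac,bd$
occupied. If not, say $ab$ has colour $s$. Then replacing $bs,ct$ by $bt,cs$ achieves
this by one flip along $st$.

At most $2n$ slides occupy the two edges removed by the first switch. After each switch
the two created edges are occupied. We slide them to those edges removed by the next
switch which are not yet occupied. These later slides number at most $2C$ in all.
\end{proof}

\subsection{Cores}\label{coresec}
In this subsection we are in the regular case, with $p\geq56$ and $n\geq4$. The letter
$\D$ denotes a $p$-edge-connected $p$-regular graph on $V\sm U$. Let $D(\D,\D')$ be the
least $N$ such that every standard lift of $\D$ is joined to every standard lift of
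$\D'$ by at most $N$ $p$-links. It satisfies the triangle inequality.

\begin{lemma}\label{D}
\begin{enumerate}
\item If $\D,\D'$ are joined by $p$-switches of cost $C$, then $D(\D,\D')=O(n+C)$.
\item If they are joined by $N$ $p$-links, then $D(\D,\D')=O(n+N)$.
\item If they differ in at most $p/2$ edges, then $D(\D,\D')=O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{same} we are free to choose the lifts, so (1) is Lemma~\ref{simul}.

For (2), consider a link along $e$. If $e$ is occupied, vacate it by one slide, which
is possible as $q<p$. The link can then be performed in the lift.

For (3), occupy in each graph the edges that the other lacks, and complete both sets
by the same common edges. The two lifts are equal, or differ by a strong link along
$st$.
\end{proof}

The \emph{shuffle-exchange graph} has vertex set $\{0,1\}^r$. It joins each word to its
cyclic shift, and to the word obtained by changing its first letter. We discard loops,
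so its valencies are at most 3.

\begin{lemma}\label{route}
Suppose that each vertex of the shuffle-exchange graph holds $\tau$ objects. Every
rearrangement leaving $\tau$ objects at each vertex can be obtained in $O(r2^r)$ steps,
in each of which two adjacent vertices trade equally many objects.
\end{lemma}
\begin{proof}
This is a standard combination of \cite{Be} and \cite{St}. By K\"onig's edge-colouring
theorem, the rearrangement splits into $\tau$ permutations of $\{0,1\}^r$. By Bene\v s's
theorem, each is a product of $2r-1$ permutations, the $i$-th of which changes only the
coordinate $\min(i,2r-i)$. Perform the $\tau$ products simultaneously. A stage acting on
the first coordinate takes $2^{r-1}$ steps. Between stages, move the contents of all
vertices by the cyclic shift, or by its inverse, to bring the required coordinate into
the first place. This takes fewer than $2^r$ steps, and the shifts cancel at the end.
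\end{proof}

\begin{defi}
Set $\nu=\lceil p/6\rceil$ and $\tau=\lfloor p/12\rfloor$. A \emph{core} of rank $r\geq4$
has a cyclically ordered vertex set $S=\{a_1,b_1,a_2,b_2,\ldots,a_{2^r},b_{2^r}\}$. Its
edges are of three kinds:
\begin{itemize}
\item the \emph{frame}: $\nu$ edges between any two vertices at distance 1 or 2 in the
cyclic order;
\item $\tau$ \emph{spare} edges $a_ib_i$, for each $i$;
\item a shuffle-exchange graph on $A=\{a_i\}$, and one on $B=\{b_i\}$.
\end{itemize}
Its valencies are at most $4\nu+\tau+3\leq7p/8$.
\end{defi}

\begin{lemma}\label{core}
\begin{enumerate}
\item A partial graph whose edges form vertex-disjoint cores is feasible for $k=p$.
\item Suppose a $p$-regular graph contains the frame of a core, has no loops at $S$, and
all its cuts not splitting $S$ have size at least $p$. Then it is $p$-edge-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\subset S$ with $2\leq|Y|\leq|S|-2$. We claim that at least $6\nu\geq p$ edges of
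the frame leave $Y$. It suffices to treat $\nu=1$. If $Y$ is an arc, exactly six edges
leave it. Otherwise at least four edges of the cycle leave $Y$, and so does at least one
further edge of the frame. The total is even, so the claim holds.

For (1), the function $\varphi$ is additive over the cores and the remaining vertices. On
a non-empty subset $Y$ of a core it is at least $p$. This is clear if $|Y|=1$, and follows
from the claim if $2\leq|Y|\leq|S|-2$. Otherwise $Y$ has more than eight vertices, each
with at least $p/8$ free half-edges.

For (2), by the claim and by passing to complements, we need only consider a cut $X$ with
$X\cap S=\{u\}$. If $X=\{u\}$, its size is $p$. Otherwise
$\partial(X)\geq\partial(X\sm\{u\})+4\nu-(p-4\nu)\geq p$.
\end{proof}

\begin{lemma}\label{batch}
Suppose that $\D$ and $\D'$ contain a core of rank $r$, have the same edges at its
vertices, and differ in at most $\tau2^r$ edges. Then $D(\D,\D')=O(n+r2^r)$.
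\end{lemma}
\begin{proof}
The edges in which the graphs differ avoid $S$, and decompose into closed trails
alternating between $\D$ and $\D'$. Orient the edges of $\D$ forwards along these trails,
and those of $\D'$ backwards. Then the two sets of edges have the same multiset of heads,
and the same multiset of tails.

To \emph{load} an edge with tail $y$ and head $x$ is to replace it, together with a spare
edge $ab$ ($a\in A$, $b\in B$), by $ax$ and $yb$. We shall load all the edges of $\D$ that
$\D'$ lacks. Every graph below will contain the frame and have no loops at $S$, and its cuts
not splitting $S$ will be at least as large as in $\D$, or in $\D'$. So it will be
$p$-edge-connected by Lemma~\ref{core}.

List the edges to be loaded in the order in which their heads are first visited by a walk
around a spanning tree of $\D$. Assign to them the spare edges in the order $a_1b_1$ ($\tau$
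times), $a_2b_2$ ($\tau$ times), and so on. A \emph{block} is a maximal run with the same
head $x$ and the same pair $a,b$. There are at most $n+2^r\leq2n$ blocks.

First load the first edge of every block, by a switch. Each removed edge $yx$ is replaced by
the path $y,b,a,x$, so distances between vertices never exceed three times those in $\D$. The
pairs $a,b$ of consecutive blocks are equal or adjacent. The distances in $\D$ between
consecutive heads add up to at most $2n$. Hence this sequence of switches has cost $O(n)$.

The rest of a block is loaded by two strong links. The first is along the new edge $ax$, and
turns each remaining pair $y'x,ab$ into $y'a,xb$. The second is along a frame edge $ab$, and
turns these into $y'b,xa$. By Lemma~\ref{D}, the resulting graph $\widehat\D$ satisfies
$D(\D,\widehat\D)=O(n)$. Construct $\widehat\D'$ from $\D'$ in the same way.

In both graphs, each vertex of $S$ holds exactly $\tau$ half-edges of spare or newly created
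edges. By the choice of orientations, $\widehat\D'$ is obtained from $\widehat\D$ by
rearranging these half-edges within $A$ and within $B$. By Lemma~\ref{route}, this takes
$O(r2^r)$ strong links along shuffle-exchange edges. No loops arise, because each of the edges
being moved has at most one end in $A$ and at most one in $B$. Lemma~\ref{D}(2) completes the
proof.
\end{proof}

\begin{prop}\label{links}
For all $\D$ and $\D'$ we have $D(\D,\D')=O(n\log n)$.
\end{prop}
\begin{proof}
Let $L$ be the largest integer with $2^{L+2}\leq|V\sm U|$. Suppose $L\geq4$. Choose disjoint
cores of ranks $4,\ldots,L$, with vertex sets $S_4,\ldots,S_L$. By Lemma~\ref{core} they lie
in a $p$-edge-connected $p$-regular graph $\D^*$. Let $H_r$ consist of the edges of $\D^*$
incident with $S_4\cup\dots\cup S_r$, and set $H_{L+1}=\D^*$. If $L<4$, choose any $\D^*$ and
set $H_4=\D^*$. It suffices to bound $D(\D,\D^*)$.

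Insert the edges of $\D^*$ into $\D$ one at a time by Lemma~\ref{exch}: first those of $H_4$,
then the remaining ones of $H_5$, and so on. Consecutive graphs in this chain differ in at most
three edges.

The graph $H_4$ has at most $32p$ edges. So the first part of the chain can be divided into
$O(1)$ stretches, the two ends of each differing in at most $p/2$ edges. By Lemma~\ref{D}(3) it
contributes $O(n)$.

For $4\leq r\leq L$, the passage from $H_r$ to $H_{r+1}$ inserts at most $p2^{r+2}$ edges. All
graphs in this part of the chain contain $H_r$, so they contain the core of rank $r$ and have
the same edges at $S_r$. As $\tau\geq p/24$, we can divide this part into $O(1)$ stretches to
which Lemma~\ref{batch} applies. The total is
\[
O(n)+\sum_{r=4}^{L}O(n+r2^r)=O(n\log n).\qedhere
\]
\end{proof}

\subsection{Proof of the linkage theorem}

\begin{thm}\label{main}
There are absolute constants $C$, $c>0$ and $n_0$ with the following properties. Let $k\geq1$,
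and let $\G_1,\G_2$ be $k$-edge-connected graphs of genus $g$ on the same $n$ vertices, with the
same valencies, the least of which is $\delta\geq3$.
\begin{enumerate}
\item $\G_1$ and $\G_2$ are joined by at most $Cg\log g/\log\delta$ $k$-flips.
\item If they are regular, they are joined by at most $Cn\log n$ $k$-links.
\end{enumerate}
Both bounds are sharp, in the following sense.
\begin{enumerate}
\item[(3)] Let $p\geq3$ and $n\geq n_0$, with $pn$ even. Among the $p$-edge-connected $p$-regular
graphs with $n$ vertices, there are two which cannot be joined by fewer than $cg\log g/\log p$
flips, and two which cannot be joined by fewer than $cn\log n$ strong links. This holds even up
to isomorphism, and with arbitrary $p$-regular intermediate graphs.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We have $\delta n\leq2m\leq6g$ and $g\geq2$. Hence
\[
n\log n+m\Bigl(1+\frac{\log n}{\log\delta}\Bigr)
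=O\Bigl(\frac{m\log(\delta n)}{\log\delta}\Bigr)=O\Bigl(\frac{g\log g}{\log\delta}\Bigr).
\]
By Lemmas~\ref{to3} and~\ref{loops} we may assume $k\geq3$ and $n\geq4$. By Lemma~\ref{reach} we
may assume that $\G_i$ is a standard lift of a $k$-edge-connected graph $\D_i$. Join $\D_1$ to
$\D_2$ by Proposition~\ref{cheap}, noting that their valencies are at least $\delta$.
Lemma~\ref{simul} takes $\G_1$ to a standard lift of $\D_2$, and Lemma~\ref{same} takes this lift
to $\G_2$. The number of flips is bounded as displayed.

(2) Let $p$ be the common valency. For $p<56$ the bound follows from (1). Let $p\geq56$. By
Lemma~\ref{top} we may assume $k=p$. If $n\leq3$, the two graphs are now equal, since they have
no loops. Otherwise apply Lemma~\ref{reach} and Proposition~\ref{links}.

(3) We use the following family of graphs. If $p$ is even, take any union of $p/2$ hamiltonian
cycles. If $p$ is odd, take any union of $(p-3)/2$ hamiltonian cycles and a 3-regular graph
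consisting of two disjoint cycles of length $n/2$ joined by a perfect matching. This 3-regular
graph is simple and 3-edge-connected. So all graphs in the family are $p$-edge-connected. Note
also that $g\leq pn$.

\emph{Case 1: $n\geq p^{32}$.}
Fix $p$ labelled half-edges at each vertex, and reserve two of them for each hamiltonian cycle.
There are $(n-1)!$ choices for each oriented hamiltonian cycle, and at least $((n/2-1)!)^3$ for
the 3-regular part. Since $(i-1)!\geq(i/2e)^i$, the family gives at least $(n/11)^{pn/2}$
pairings of the half-edges. One isomorphism class accounts for at most
$n!\,(p!)^n\leq n^{pn/3}p^{pn}$ pairings. So the number of isomorphism classes is at least
\[
\bigl(n^{1/3}/(11p^2)\bigr)^{pn/2}\geq n^{pn/12}.
\]

Next we bound the number of graphs reached from a given one in at most $N$ moves, following the
idea of \cite{STT}. A move along $uv$ changes only the sets of half-edges at $u$ and $v$. So moves
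involving disjoint pairs of vertices commute. Define the \emph{level} of a move in a sequence to
be one more than the highest level of an earlier move sharing a vertex with it, or 1 if there is
no such move. We may perform the moves level by level. Moves of the same level are disjoint, and
each move of level $i+1$ involves a vertex used at level $i$.

Encode level 1 by one symbol for each vertex, and level $i+1$ by one symbol for each vertex used
at level $i$. A symbol is either blank or describes a move at that vertex. After padding with
blanks we get a word of length $n+2N$, which determines the final graph. The number of symbols is
at most $p^3+1\leq p^4$ for flips, and at most $p4^{p-1}+1\leq8^p$ for strong links. So if $N$
moves suffice to reach every class in the family from one of its members, then
\[
n+2N\geq\frac{pn\log n}{48\log p}\quad\text{for flips},\qquad
n+2N\geq\frac{n\log n}{12\log8}\quad\text{for strong links}.
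\]
In both cases the right hand side is at least $2n$, if $n_0$ is large enough. The two bounds
follow.

\emph{Case 2: $n<p^{32}$.}
Set $\sigma=\min(p,n)$. Then $\sigma\geq n^{1/32}$, which is as large as we wish. Let $\G_1$ be a
member of the family whose hamiltonian cycles all coincide. Let $\G_2$ be one whose hamiltonian
cycles are distributed as evenly as possible among $\lfloor(n-1)/2\rfloor$ edge-disjoint
hamiltonian cycles of the complete graph. In $\G_1$ there are $n$ pairs of vertices joined by at
least $(p-3)/2$ edges. In $\G_2$ every multiplicity is at most $p/(n-2)+2\leq4p/\sigma$.

Thus, under any labelling, $\G_1$ and $\G_2$ differ in at least $pn/4$ edges. So at least $pn/8$
flips are needed. This suffices, because $\log g\leq33\log p$.

For strong links, let $\alpha_{uv}$ be the number of half-edges at $u$ whose other half is at $v$,
and set $\Phi=\sum_{u,v}\alpha_{uv}\log\alpha_{uv}$, summed over ordered pairs. For $x,y\geq0$ we
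have
\[
0\leq(x+y)\log(x+y)-x\log x-y\log y\leq(x+y)\log2 .
\]
Identifying two vertices merges two rows and then two columns of the matrix $\alpha$. So it
increases $\Phi$ by an amount between $0$ and $4p\log2$. Two graphs related by a strong link along
$uv$ become equal when $u$ and $v$ are identified. Hence a strong link changes $\Phi$ by at most
$4p\log2$. On the other hand,
\[
\Phi(\G_1)-\Phi(\G_2)\geq n(p-3)\log\frac{p-3}2-pn\log\frac{4p}{\sigma}
\geq pn\bigl(\log\sigma-O(1)\bigr).
\]
As $\log\sigma\geq(\log n)/32$, at least $cn\log n$ strong links are needed.
\end{proof}

\begin{remark}
We have proved the bound $O(n\log n)$ on strong links only for regular graphs. By part (1) it also
holds when the average valency is bounded. We do not know whether it holds, with an absolute
constant, for arbitrary valencies.
\end{remark}

\section{Moduli of tropical curves}\label{tropsec}

\subsection{Connectedness through codimension one}
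We use the notation of \cite[Sect.~3]{C}. The space $\Mgt$ is the disjoint union of strata
$M(\G,w)$, indexed by the stable weighted graphs of genus $g$, and $\dim M(\G,w)=|E(\G)|$. The
closure of $M(\G,w)$ is the union of the strata of the weighted contractions of $(\G,w)$.

Let $p\geq3$ and $1\leq k\leq p$, and suppose that $n=(2g-2)/(p-2)$ is an integer greater than 1.
Denote by $M_g(p,k)$ the closure in $\Mgt$ of the union of the strata $M(\G,\underline0)$, for $\G$
a $k$-edge-connected $p$-regular graph of genus $g$. It has pure dimension $p(g-1)/(p-2)$. We call
two of its maximal strata \emph{adjacent} if their closures share a stratum of codimension one in
$M_g(p,k)$.

\begin{thm}\label{trop}
The space $M_g(p,k)$ is connected through codimension one. The adjacency graph of its maximal strata
has diameter at most $Cn\log n$, and at least $cn\log n$ if $n\geq n_0$.
\end{thm}
\begin{proof}
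A stratum of codimension one in the closure of $M(\G,\underline0)$ is obtained by contracting one
edge. Contracting a loop gives a unique vertex of weight 1, and $\G$ can be recovered from the
result. Contracting any other edge gives a graph with weight zero and a unique vertex of valency
$2p-2$. So two distinct maximal strata are adjacent if and only if their graphs are related, up to
isomorphism, by a strong link. Now apply parts (2) and (3) of Theorem~\ref{main}.
\end{proof}

\begin{remark}
For $k\leq3$, connectedness through codimension one is due to Caporaso \cite[Sect.~3.3]{C} in the
cases $k=1$ and $k=3$. The space $M_g(3,3)$ is the locus $\Mgt[3]$ of 3-edge-connected curves. The
tropical Torelli map sends it onto the Schottky locus and is injective on each stratum; see
\cite{BMV} and \cite[Sect.~3.3]{C}. Hence any two maximal strata of the tropical Schottky locus are
joined by a chain crossing $O(g\log g)$ strata of codimension one.
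\end{remark}

\begin{thebibliography}{FPRR}

\bibitem[Be]{Be} V.~E. Bene\v s, \emph{Mathematical theory of connecting networks and telephone
traffic}. Academic Press, 1965.

\bibitem[BMV]{BMV} S.~Brannetti, M.~Melo, F.~Viviani, \emph{On the tropical Torelli map}.
Adv. Math. 226 (2011).

\bibitem[C]{C} L.~Caporaso, \emph{Geometry of tropical moduli spaces and linkage of graphs}.
J. Combin. Theory Ser. A 119 (2012); arXiv:1001.2815.

\bibitem[DFMP]{DFMP} S.~Das, I.~Fosberry, J.~Mercer, E.~Panzer, \emph{Generating highly connected
even regular graphs and the number of small cuts}. arXiv:2611.37412.

\bibitem[FPRR]{FPRR} C.~G. Fernandes, J.~C. de Pina, J.~L. Ram\'irez Alfons\'in, S.~Robins,
\emph{Cubic graphs, their Ehrhart quasi-polynomials, and a scissors congruence phenomenon}.
arXiv:1802.07164.

\bibitem[F]{F} A.~Frank, \emph{Augmenting graphs to meet edge-connectivity requirements}.
SIAM J. Discrete Math. 5 (1992).

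\bibitem[HT]{HT} A.~Hatcher, W.~Thurston, \emph{A presentation for the mapping class group of a
closed orientable surface}. Topology 19 (1980).

\bibitem[L]{L} L.~Lov\'asz, \emph{Combinatorial problems and exercises}. North-Holland, 1979.

\bibitem[MS]{MS} P.~Mahlmann, C.~Schindelhauer, \emph{Peer-to-peer networks based on random
transformations of connected regular undirected graphs}. Proc. SPAA 2005.

\bibitem[RT]{RT} K.~Rafi, J.~Tao, \emph{The diameter of the thick part of moduli space and
simultaneous Whitehead moves}. Duke Math. J. 162 (2013); arXiv:1108.4150.

\bibitem[STT]{STT} D.~D. Sleator, R.~E. Tarjan, W.~P. Thurston, \emph{Short encodings of evolving
structures}. SIAM J. Discrete Math. 5 (1992).

\bibitem[St]{St} H.~S. Stone, \emph{Parallel processing with the perfect shuffle}.
IEEE Trans. Comput. C-20 (1971).

\bibitem[Ta]{Ta} R.~Taylor, \emph{Constrained switchings in graphs}. Combinatorial Mathematics VIII,
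Lecture Notes in Math. 884, Springer, 1981.

\bibitem[Ts]{Ts} Y.~Tsukui, \emph{Transformations of cubic graphs}. J. Franklin Inst. 333 (1996).

\end{thebibliography}

\end{document}
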